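\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{nicefrac}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sh}{\widehat\Sigma}
\newcommand{\Spin}{\mathsf{Spin}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\RS}{RS}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Rarita-Schwinger fields from holomorphic one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ar and Mazzeo proved by index theory that, in each dimension $n\ge4$, compact spin manifolds can carry arbitrarily many linearly independent Rarita-Schwinger fields.

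We give a short proof in which the fields are written down explicitly.
On any K\"ahler manifold, a holomorphic $1$-form with values in a square root of the canonical bundle is a Rarita-Schwinger field, and projective hypersurfaces of high degree have many such forms.
This yields simply connected negative K\"ahler-Einstein examples in all even dimensions $n\ge4$, not only in those divisible by $4$.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give a direct proof of the theorem of B\"ar and Mazzeo \cite{BM} that the number of linearly independent Rarita-Schwinger fields on a compact manifold admits no bound in terms of the dimension.
Our examples are Fermat hypersurfaces and their products with a circle.
In an affine chart with coordinate $w=z_1/z_0$, the fields are just
\[
dw,\quad w\,dw,\quad w^2\,dw,\quad\ldots,\quad w^{k-2}\,dw,
\]
where $k$ grows with the degree of the hypersurface.

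The field equation goes back to Rarita and Schwinger \cite{RS}.
It is overdetermined, so one needs special geometry in order to find solutions.
Wang \cite{W} studied them on manifolds with parallel spinors.
Homma and Semmelmann \cite{HS} described them by harmonic forms on manifolds with special holonomy, and detected them on certain K\"ahler-Einstein Fermat hypersurfaces by computing indices.
The unboundedness in dimensions $n\ge4$ was established in \cite{BM}.
There, a Weitzenb\"ock identity produces an elliptic complex on Einstein manifolds, Hodge theory and the Atiyah-Singer theorem bound the number of fields from below by a characteristic number, and a power series computation shows that this number is unbounded on hypersurfaces of even complex dimension.
Recently, Matsuno \cite{Ma} obtained unboundedness in dimension $3$, using Sasakian metrics on $S^3$.

To state the result, let $M$ be a Riemannian spin manifold with spinor bundle $\Sigma M$.
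Let $\Sh M\subset TM\otimes\Sigma M$ be the kernel of Clifford multiplication, let $\DD$ be the twisted Dirac operator on $TM\otimes\Sigma M$, and put
\[
\RS(M)=\dim_\C\{\psi\in\Gamma(\Sh M)\mid \DD\psi=0\}.
\]
We prove

\begin{thm}\label{thm:main}
For each integer $n\ge2$ and each $C>0$ there is a closed connected Riemannian spin manifold $M$ of dimension $n$ with $\RS(M)>C$.
If $n\ge4$ is even, then $M$ can be chosen simply connected and K\"ahler-Einstein with negative Einstein constant.
\end{thm}

This contains \cite[Thm.~1.1]{BM}, where the first assertion is made for $n\ge4$ and the second for $n$ divisible by $4$.

The proof rests on one observation.
The spinor bundle of a K\"ahler spin manifold contains a square root $L$ of the canonical bundle, and $L$ is annihilated by Clifford multiplication with vectors of type $(0,1)$.
For an $L$-valued $(1,0)$-form, this single fact gives the algebraic constraint and removes half of the terms of the Dirac operator.
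The remaining terms vanish if the form is holomorphic.
No index theory, Hodge theory or curvature identity is involved, and the metric need not be Einstein.
The theorems of Aubin-Yau and Lefschetz, which are also used in \cite{BM}, serve only to provide the Einstein metric and the simple connectivity.

The ingredients are classical.
The relation between holomorphic sections and harmonic spinors is due to Hitchin \cite{H}.
On Riemann surfaces our fields are the holomorphic $\nicefrac32$-differentials familiar from superstring theory, see e.g.\ \cite{DP}, and an analogous bundle of spinor-valued $(1,0)$-forms appears in Matsuno's three-dimensional work \cite{Ma}.
The choice of manifolds, namely hypersurfaces of high degree and their products with a flat factor, is taken from \cite{HS} and \cite{BM}.
What we add is the use of holomorphic $1$-forms in place of the index computation.

\section{Rarita-Schwinger fields}

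We first fix notation and then turn to K\"ahler manifolds.
Our conventions for spinors are those of \cite{LM}.

\subsection{Vector-spinors and the twisted Dirac operator}

Let $(M,g)$ be a Riemannian spin manifold of dimension $n$ with complex spinor bundle $\Sigma M$.
We extend the metric, Clifford multiplication and covariant differentiation complex linearly to $T^\C M=TM\otimes\C$.
\emph{Vector-spinors} are sections of $TM\otimes_\R\Sigma M=T^\C M\otimes_\C\Sigma M$.
This bundle carries the connection $\nabla$ induced by the Levi-Civita connection, and tangent vectors act on its spinor factor, $X\cdot(Y\otimes\phi)=Y\otimes X\cdot\phi$.
We put
\[
\gamma(Y\otimes\phi)=Y\cdot\phi
\qquad\text{and}\qquad
\DD\psi=\sum_{j=1}^n e_j\cdot\nabla_{e_j}\psi ,
\]
where $e_1,\ldots,e_n$ is a local orthonormal frame.
The kernel of $\gamma$ is the bundle $\Sh M$ of $\nicefrac32$-spinors.

\begin{definition}
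A \emph{Rarita-Schwinger field} is a vector-spinor $\psi$ with $\gamma(\psi)=0$ and $\DD\psi=0$.
\end{definition}

\subsection{Holomorphic fields on K\"ahler manifolds}

Let $(M,g,J)$ be a K\"ahler manifold of complex dimension $m$.
Write $\Omega^1=\Lambda^{1,0}M$ for the holomorphic cotangent bundle and $K=\Lambda^{m,0}M$ for the canonical bundle.
Suppose that $L$ is a holomorphic line bundle with $L^2\cong K$, and give it the Hermitian metric induced from $K$.

We recall the standard description of spinors in this situation, see \cite[Sec.~2.1]{H} or \cite[Sec.~3.4]{F}.
The bundle $L$ determines a spin structure on $M$ with
\[
\Sigma M=\bigoplus_{q=0}^m\Lambda^{0,q}M\otimes L .
\]
The spinor connection is the tensor product of the Levi-Civita connection on forms and the Chern connection of $L$.
For $Z\in T^{1,0}M$, Clifford multiplication by $Z$ is $\sqrt2$ times the wedge product with $g(Z,\cdot)$, and Clifford multiplication by $\bar Z$ is $-\sqrt2$ times the contraction with $\bar Z$.
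All we need from this is that the summand $L\subset\Sigma M$ with $q=0$ is parallel, that it carries its Chern connection, and that
\begin{equation}\label{eq:vacuum}
\bar Z\cdot\phi=0\qquad\text{for all }\bar Z\in T^{0,1}M\text{ and }\phi\in L .
\end{equation}

The metric gives a parallel complex linear isomorphism $T^{0,1}M\to\Omega^1$, $\bar Z\mapsto g(\bar Z,\cdot)$.
Thus we may regard
\[
E:=\Omega^1\otimes L\cong T^{0,1}M\otimes L\subset T^\C M\otimes\Sigma M
\]
as a parallel subbundle of the bundle of vector-spinors.
Since $g$ is K\"ahler, the Levi-Civita connection of $\Omega^1$ is its Chern connection.
Hence $\nabla$ restricts to the Chern connection of the holomorphic bundle $E$.

\begin{prop}\label{prop:holomorphic}
Every holomorphic section of $\Omega^1\otimes L$ is a Rarita-Schwinger field.
In particular,
\[
\RS(M)\ge\dim H^0(M,\Omega^1\otimes L).
\]
\end{prop}

\begin{proof}
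Let $\psi$ be such a section.
It takes values in $T^{0,1}M\otimes L$, so $\gamma(\psi)=0$ by \eqref{eq:vacuum}.

Choose a local orthonormal frame $e_1,Je_1,\ldots,e_m,Je_m$ and put $Z_j=\frac1{\sqrt2}(e_j-iJe_j)$.
Then
\[
\DD\psi
=\sum_{j=1}^m\big(e_j\cdot\nabla_{e_j}\psi+Je_j\cdot\nabla_{Je_j}\psi\big)
=\sum_{j=1}^m Z_j\cdot\nabla_{\bar Z_j}\psi+\sum_{j=1}^m\bar Z_j\cdot\nabla_{Z_j}\psi .
\]
The first sum on the right vanishes because $\psi$ is holomorphic, i.e.\ $\nabla_{\bar Z_j}\psi=0$.
The second vanishes by \eqref{eq:vacuum}, because $\nabla_{Z_j}\psi$ is again a section of $T^{0,1}M\otimes L$.
\end{proof}

\section{Hypersurfaces}

For integers $m\ge1$ and $k\ge2$ consider the Fermat hypersurface
\[
M_k=\{z_0^d+\cdots+z_{m+1}^d=0\}\subset\C P^{m+1},
\qquad d=2k+m+2 .
\]
It is a compact complex manifold of complex dimension $m$, since the partial derivatives of the defining polynomial have no common zero in $\C P^{m+1}$.
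Let $H$ be the restriction of the hyperplane bundle $\OO(1)$ to $M_k$.
The adjunction formula \cite[Ch.~1, Sec.~1]{GH} gives
\[
K\cong H^{d-m-2}=H^{2k}.
\]
Hence $M_k$ is spin, and we use the spin structure determined by $L=H^k$.

\begin{lemma}\label{lem:forms}
The bundle $\Omega^1\otimes L$ over $M_k$ has at least $k-1$ linearly independent holomorphic sections.
\end{lemma}

\begin{proof}
The homogeneous coordinates $z_0$ and $z_1$ are holomorphic sections of $H$.
In any local holomorphic trivialization of $H$ they become functions, and we can form
\[
\theta=z_0\,dz_1-z_1\,dz_0 .
\]
A change of trivialization multiplies $z_0$ and $z_1$ by the same function $u$, and
\[
(uz_0)\,d(uz_1)-(uz_1)\,d(uz_0)=u^2\,\theta .
\]
Thus $\theta$ is a global holomorphic section of $\Omega^1\otimes H^2$, and
\[
\psi_j=z_0^{k-2-j}z_1^j\,\theta,\qquad j=0,\ldots,k-2,
\]
are holomorphic sections of $\Omega^1\otimes H^k$.

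On $\{z_0\ne0\}$ we trivialize $H$ by $z_0$.
Then $\psi_j=w^j\,dw$, where $w=z_1/z_0$.
Near a point $[1:0:\zeta:0:\cdots:0]$ with $\zeta^d=-1$, the equation of $M_k$ can be solved for $z_2/z_0$, so $w$ is part of a holomorphic coordinate system on $M_k$.
Therefore the $\psi_j$ are linearly independent.
\end{proof}

\begin{cor}\label{cor:even}
Every K\"ahler metric on $M_k$ satisfies $\RS(M_k)\ge k-1$.
Among these metrics there is one with $\Ric=-g$.
Moreover, $M_k$ is connected, and it is simply connected if $m\ge2$.
\end{cor}

\begin{proof}
The inequality follows from Proposition~\ref{prop:holomorphic} and Lemma~\ref{lem:forms}.
By the theorem of Aubin \cite{A} and Yau \cite{Y}, a compact complex manifold with ample canonical bundle has a K\"ahler metric with $\Ric=-g$.
This applies to $M_k$ because $K\cong H^{2k}$ with $k>0$.
By the Lefschetz hyperplane theorem \cite[\S7]{Mi}, a smooth hypersurface in $\C P^{m+1}$ is connected for $m\ge1$ and simply connected for $m\ge2$.
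\end{proof}

Taking $m=n/2$ and $k>C+1$, we obtain Theorem~\ref{thm:main} for even $n$.

\begin{remark}
One gets more fields by multiplying $\theta$ with an arbitrary homogeneous polynomial $p\ne0$ of degree $k-2$.
Since $k-2<d$, the polynomial $p$ is not a multiple of the squarefree polynomial defining $M_k$, so it does not vanish identically on $M_k$.
As $M_k$ is connected and $\theta\ne0$, we have $p\,\theta\ne0$.
Thus
\[
\RS(M_k)\ge\binom{k+m-1}{m+1}.
\]
This grows like $d^{m+1}$.
For even $m$ and the Einstein metric, the bound in \cite[Sec.~3]{BM} has the same order and a larger leading coefficient.
For odd $m$, the characteristic number used there is zero.
\end{remark}

\section{Products}

Odd dimensions are reached by adding a circle.
The following is a special case of \cite[Prop.~4.1]{BM}; we include the proof.

\begin{lemma}\label{lem:circle}
Let $X$ be a Riemannian spin manifold of even dimension $2m$.
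Then the Riemannian product $M=X\times S^1$ has a spin structure for which $\RS(M)\ge\RS(X)$.
\end{lemma}

\begin{proof}
Let $\pi:M\to X$ be the projection and $\partial_t$ the unit vector field along the circle.
Pull back the spin structure of $X$ and enlarge its structure group from $\Spin(2m)$ to $\Spin(2m+1)$.
The spinor module in dimension $2m+1$ has dimension $2^m$, so as a module over the Clifford algebra of $\R^{2m}$ it is the spinor module in dimension $2m$.
Hence $\Sigma M=\pi^*\Sigma X$, with the same Clifford multiplication by vectors tangent to $X$.
Since the metric is a product, $\Sigma M$ and the parallel subbundle $\pi^*TX\subset TM$ carry the pull-back connections.

For a vector-spinor $\psi$ on $X$, the pull-back $\pi^*\psi$ is therefore a vector-spinor on $M$ with $\nabla_{\partial_t}\pi^*\psi=0$, and
\[
\gamma(\pi^*\psi)=\pi^*\gamma(\psi),
\qquad
\DD(\pi^*\psi)=\pi^*(\DD\psi).
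\]
Thus the injective map $\pi^*$ takes Rarita-Schwinger fields to Rarita-Schwinger fields.
\end{proof}

\begin{cor}
If $n=2m+1\ge3$ and $k>C+1$, then $M_k\times S^1$ is a closed connected Riemannian spin manifold of dimension $n$ with $\RS(M_k\times S^1)>C$.
\end{cor}

\begin{proof}
Give $M_k$ any K\"ahler metric.
Lemma~\ref{lem:circle} and Corollary~\ref{cor:even} yield $\RS(M_k\times S^1)\ge k-1>C$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
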